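\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sU}{\mathsf U}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks[4]
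\title[Sharp increasing stability]{Sharp increasing stability for inverse potential scattering with the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of a potential in the three-dimensional fractional Helmholtz equation of any order $0<\alpha<1$.
The scattered fields are measured with error $\eps$ at wavenumbers up to $K$.
The potentials are bounded in $C^4$ and their difference is bounded in $H^s$, $s\ge4$.
For measurements in an exterior annulus, we prove that the worst possible error in $H^{-1/2}$ is comparable to $\eps+(K+|\log\eps|)^{-s-1/2}$.
For measurements on a sphere, the upper bound holds with $|\log\eps|^{2/(2+\alpha)}$ in place of $|\log\eps|$, and it is sharp when $|\log\eps|\lesssim K$.
The proofs use a reduction to a local Helmholtz equation, a moment estimate for Riesz potentials, and a reflection inequality for scattering matrices.
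\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fractional Schr\"odinger operators originate in Laskin's quantum mechanics of L\'evy paths \cite{Laskin}, and they also serve as models of waves in nonlocal media.
Their time-harmonic scattering is governed by
\begin{equation}\label{eq:model}
(-\Delta)^\alpha u-k^{2\alpha}u+Vu=0\quad\text{in }\R^3,\qquad 0<\alpha<1,
\end{equation}
with a real, compactly supported potential $V$.
For $d\in\Sph$, the total field is $u=e^{ikx\cdot d}+u^s$, where $u^s$ is outgoing.
We ask how accurately $V$ is determined by noisy values of $u^s$ outside its support, when $k$ ranges over a finite band.

For the classical Schr\"odinger equation, stability is logarithmic at a fixed frequency and improves as the frequency grows \cite{IN,INUW}.
Instability examples were given in \cite{Mandache,Isaev,KUW}, and recent multifrequency estimates can be found in \cite{QXZ2}.
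For the fractional Calder\'on problem, uniqueness was proved in \cite{GSU}, single-measurement logarithmic stability in \cite{Ruland}, and exponential instability in \cite{RS}.
Covi, de Hoop, and Salo \cite{CDS} constructed fractional geometric optics solutions and obtained H\"older stability from all high frequencies when $\alpha\ge1/2$.

The closest earlier work is that of Qiu, Xu, and Zhao \cite{QXZ}, whose setting we adopt.
Fix $0<r<R$ and $F>0$, and put
\begin{gather*}
\cV=\{V\in C_c^4(B_r;\R):\norm V_{C^4}\le F\},\qquad \Gamma=\partial B_R,\qquad A=B_R\setminus\overline{B_r},\\
\mathcal O\in\{\Gamma,A\},\qquad Y=L^2(\mathcal O\times\Sph).
\end{gather*}
Their Theorem 1.1 states that, for $V_1,V_2\in\cV$,
\begin{equation}\label{eq:old}
\norm{V_1-V_2}_{H^{-1/2}}^2\le C\bigg(\eps_w^2+\bigg(K+\sqrt{\frac{|\log\eps_w|}{\log(2+|\log\eps_w|)}}\bigg)^{-\min(8\alpha,4)}\bigg),
\end{equation}
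where $\eps_w=\sup_{K_0\le k\le K}k^{\max(2\alpha-1,0)}\norm{u_1^s(k)-u_2^s(k)}_Y$.
The exponent in \eqref{eq:old} degenerates as $\alpha\to0$ and does not improve for smoother potentials.

We now state our results.
Fix $s\ge4$ and $F_s>0$.
Call $(V_1,V_2)\in\cV\times\cV$ \emph{admissible} if $\norm{V_1-V_2}_{H^s}\le F_s$.
For $s=4$ and a suitable $F_4$, every pair in $\cV\times\cV$ is admissible.
We measure the data error by the condition
\begin{equation}\label{eq:data}
\sup_{k\in[K_0,K]}k^{2\alpha-1}\norm{u_1^s(k)-u_2^s(k)}_Y\le\eps,
\end{equation}
which holds in particular with $\eps=\eps_w$.
For $E\ge1$, set
\begin{equation}\label{eq:L}
\cL(E)=\begin{cases}
E,&\mathcal O=A,\\
E/\log(2+E),&\mathcal O=\Gamma\text{ and }1/\alpha\in\mathbb N,\\
E^{2/(2+\alpha)},&\mathcal O=\Gamma\text{ and }1/\alpha\notin\mathbb N.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ and $s\ge4$, and fix $K_0$ sufficiently large in terms of $\alpha,r,R,F$.
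Let $K\ge K_0+1$, $0<\eps<e^{-1}$, and $E=|\log\eps|$.
Then every admissible pair with \eqref{eq:data} satisfies
\begin{equation}\label{eq:main}
\norm{V_1-V_2}_{H^{-1/2}(\R^3)}^2\le C\Big(\eps^2+\big(K+\cL(E)\big)^{-(2s+1)}\Big),
\end{equation}
where $C$ does not depend on $K$ or $\eps$.
Consequently,
\[
\norm{V_1-V_2}_{L^2}\le C\big(\eps^{2s/(2s+1)}+(K+\cL(E))^{-s}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
In the same setting, for either observation set and for all $K\ge K_0+1$ and $0<\eps<e^{-1}$, there is an admissible pair with \eqref{eq:data} such that
\[
\norm{V_1-V_2}_{H^{-1/2}(\R^3)}^2\ge c\big(\eps^2+(K+E)^{-(2s+1)}\big).
\]
The constant $c>0$ does not depend on $K$ or $\eps$.
\end{theorem}

Under exactly the hypotheses of \eqref{eq:old}, Theorem~\ref{thm:main} raises the exponent $\min(8\alpha,4)$ to $9$.
It also replaces $\sqrt{E/\log E}$ by $E$ on the annulus, and by at least $cE^{2/3}$ on the sphere.
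For the annulus, the two theorems determine the modulus of continuity up to constants, for all $\alpha$, $s$, $K$, and $\eps$.
For the sphere, they do so when $E\lesssim K$, and up to a power of $\log E$ when $1/\alpha\in\mathbb N$.
We do not know the optimal rate on the sphere when $E\gg K$.

The proof of \eqref{eq:old} expands the geometric optics phase in powers of $k^{-2\alpha}$, which limits the exponent.
We avoid this expansion by comparing \eqref{eq:model} with a local Helmholtz equation whose refractive index depends on $k$.
The Hilbert--Schmidt norm of the far-field difference then reduces to the normal operator of a geodesic X-ray transform.
For that operator see Stefanov and Uhlmann \cite{SU}; for its role in high-frequency problems see \cite{UW,MSS}.
All our errors are linear in $V_1-V_2$, so they can be absorbed by interpolation.

The logarithmic term needs separate arguments.
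On the annulus, we recover the moments of the field from a Riesz potential.
Moments and branch cuts were used for nonlocal unique continuation by Garc\'ia-Ferrero and R\"uland \cite{GFR}.
On the sphere, we continue the data in the wavenumber, as in \cite{QXZ}.
We use the whole physical sheet, and a bound on the time-delay matrix of \cite{Smith} turns the real axis into a reflecting boundary.
The examples for Theorem~\ref{thm:sharp} are oscillating potentials of Mandache's type \cite{Mandache}, paired with their rotations.

Section~\ref{sec:direct} collects facts about the direct problem, and Section~\ref{sec:go} gives the comparison with the local equation.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:stability} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.
Section~\ref{sec:conclusion} lists what remains open.
Three technical lemmas are proved in the appendix.

Constants $C,c>0$ may depend on $\alpha,r,R,F,s,F_s$, and on $K_0$ once it is fixed.
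We write $\mu=2\alpha$, $h=k^{-1}$, $\delta=k^{-\mu}$, $D=-i\nabla$, $\jx=(1+|x|^2)^{1/2}$, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\dd x$.
For an integral operator $B$, the symbols $B^T$ and $\overline B$ denote the operators with transposed and conjugated kernels.
We fix a real radial $\psi\in C_c^\infty(B_{1/2})$ equal to one on $B_{1/4}$.

\section{Direct scattering problem}\label{sec:direct}

\subsection{Green function and resolvent estimates}

Let $H_V=(-\Delta)^\alpha+V$, and let $\cR_V(z)$ be its outgoing resolvent at the energy $z^\mu$.
In the open first quadrant this is the spectral resolvent.
Let $G_0(z)$ be the operator with kernel $e^{iz|x-y|}/(4\pi|x-y|)$.
From \cite{QXZ} we use only the following facts, contained in its Lemma 2.1, Theorem 2.2, Lemma 2.4, and Proposition 2.5.

\begin{lemma}\label{lem:direct}
\textup{(i)} For $\Re z>0$ one has $\cR_0(z)=\alpha^{-1}z^{2-\mu}G_0(z)+J_z$, where $J_z$ has the kernel
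\[
J_z(\rho)=\frac{\sin\pi\alpha}{4\pi^2\rho}\int_0^\infty\frac{t^\alpha e^{-\rho\sqrt t}\dd t}{t^\mu-2t^\alpha z^\mu\cos\pi\alpha+z^{2\mu}},\qquad\rho=|x-y|.
\]
The denominator has modulus at least $c|z|^{2\mu}$ when $|\arg z|\le\pi/4$.
Between compactly supported cutoffs, $\cR_0(z)$ maps $L^2$ to $H^\mu$.

\textup{(ii)} There is $k_0$ such that, for $V\in\cV$ and $k\ge k_0$, the equation $u=e^{ikx\cdot d}-\cR_0(k)(Vu)$ is uniquely solvable and
\begin{equation}\label{eq:lap}
\norm{\jx^{-1}\cR_V(k)\jx^{-1}}_{L^2\to L^2}\le Ck^{1-\mu}.
\end{equation}

\textup{(iii)} There is $b>0$ such that, between fixed compactly supported cutoffs, $\cR_V(z)$ is holomorphic for $\Re z>k_0$, $|\Im z|<b$.
Its norm there is at most $C|z|^{1-\mu}$, uniformly in $V\in\cV$.
\end{lemma}

We choose $k_0$ so that the lemma also holds with $2F$ in place of $F$.
By (i), $J_z(\rho)$ is holomorphic for $\Re\rho>0$, and on compact subsets of that half-plane
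\begin{equation}\label{eq:J}
|\partial_\rho^jJ_z(\rho)|\le C_j|z|^{-2\mu},\qquad|\arg z|\le\pi/4.
\end{equation}
Since $\cR_0(k)$ commutes with derivatives, it gains $\mu$ derivatives locally.
Iterating the integral equation shows that, for fixed $k$, the fields $u_V(\cdot,d)$ are bounded in $H^4_{\rm loc}\subset C^1_{\rm loc}$, uniformly in $V$ and $d$.

The spherical Hankel functions have the property that $t^2|h_\ell(t)|^2$ decreases to one \cite[\S10.49]{DLMF}.
Hence, for $f\in L^2$ supported in $B_r$,
\begin{equation}\label{eq:monotone}
\norm{G_0(k)f}_{L^2(\partial B_\rho)}\ \text{decreases to}\ \frac1{4\pi}\big\|\widehat f(k\,\cdot)\big\|_{L^2(\Sph)}\quad\text{as $\rho>r$ increases to $\infty$}.
\end{equation}

\subsection{The scattering matrix}

Let $\cE(z)\phi(x)=\int_{\Sph}e^{izx\cdot d}\phi(d)\dd d$ and $\cP\phi(d)=\phi(-d)$.
At a real wavenumber $k$, define
\[
U_V=\cE-\cR_VV\cE,\qquad T_V=V-V\cR_VV,\qquad S_V=I-i\kappa\,\cE^*T_V\cE,\qquad\kappa=\frac{k^{3-\mu}}{8\pi^2\alpha}.
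\]
The kernel of $U_V$ is the total field $u_V(x,d)$, and $VU_V=T_V\cE$.
For two potentials we use the indices $1,2$ and put $W=V_1-V_2$, $w=u_1-u_2$.
The resolvent identity gives
\begin{equation}\label{eq:difference}
w=-\cR_1(Wu_2),\qquad T_1-T_2=(I-V_1\cR_1)W(I-\cR_2V_2).
\end{equation}
Since $\cR_1^T=\cR_1$, the far-field difference satisfies
\begin{equation}\label{eq:far}
\cF:=\cE^T(T_1-T_2)\cE=U_1^TWU_2,\qquad\cD:=S_1-S_2=-i\kappa\,\cP\cF.
\end{equation}

\begin{lemma}\label{lem:S}
For $V\in\cV$ and $k>k_0$, the operator $S_V$ is unitary and
\[
U_VS_V^*=\overline{U_V}\,\cP,\qquad\norm{\jx^{-1}U_V}_{L^2(\Sph)\to L^2}\le Ck^{-1},\qquad\norm{\partial_kS_V}\le Ck^{-\mu}.
\]
\end{lemma}

\begin{proof}
We drop the index $V$ on $U$, $T$, and $S$.
Lemma~\ref{lem:direct}(i) gives $\cR_0-\cR_0^*=i\kappa\cE\cE^*$, so
\[
\cR_V-\cR_V^*=(I-\cR_VV)(\cR_0-\cR_0^*)(I-V\cR_V^*)=i\kappa UU^*.
\]
With \eqref{eq:lap}, this proves the bound for $U$.
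It also gives $T-T^*=-i\kappa T\cE\cE^*T^*$, and hence $SS^*=I$.
As $S-I$ is compact, $S$ is unitary.
Moreover,
\[
US^*=U+i\kappa UU^*V\cE=\cE-\cR_V^*V\cE=\overline U\cP.
\]

By scaling, $S_V(k')=S_{\widetilde V}(k)$ with $\widetilde V(x)=(k/k')^\mu V(kx/k')$.
For $k'$ near $k$, the function $\widetilde V$ is supported in $B_r$, has $C^4$ norm at most $2F$, and satisfies $\|\widetilde V-V\|_\infty\le C|k'-k|/k$.
Apply \eqref{eq:far} to the pair $(\widetilde V,V)$ to get $\norm{S_V(k')-S_V(k)}\le C\kappa k^{-3}|k'-k|$.
\end{proof}

\section{Geometric optics approximation}\label{sec:go}

Fix $V\in\cV$ and a large $k$, and put
\[
n=(1-\delta V)^{1/\mu},\qquad m=n^{1-\alpha}.
\]
Both functions equal one outside $B_r$ and are $1+O(\delta)$ in $C^4$.
The equation $(\Delta+k^2n^2)v=0$ has the same eikonal equation as \eqref{eq:model}; compare \cite{CDS,QXZ}.
Let $G_n$ be the outgoing resolvent of $-\Delta-k^2n^2$, and let $\sU$ be the operator whose kernel is the total field $v(x,d)$ of this local equation.

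Since $n-1$ is compactly supported and small in $C^1$, the Morrey--Campanato estimate of Perthame and Vega \cite{PV} gives
\begin{equation}\label{eq:local-lap}
\norm{\jx^{-1}G_n\jx^{-1}}_{L^2\to L^2}\le Ck^{-1}.
\end{equation}
The computation in Lemma~\ref{lem:S} now yields $\norm{\jx^{-1}\sU}\le Ck^{-1}$ and
\begin{equation}\label{eq:spectral}
e(x,y):=4\pi\Im G_n(x,y)=\frac k{4\pi}\int_{\Sph}v(x,d)\overline{v(y,d)}\dd d.
\end{equation}
The kernel $e$ is real and symmetric.

\subsection{Reduction to the local equation}

\begin{lemma}\label{lem:reduction}
One has $\norm{\jx^{-1}(U_V-m\sU)}_{L^2(\Sph)\to L^2}\le C\delta k^{-2}$.
\end{lemma}

\begin{proof}
Let $\norm\phi_2=1$, $u=U_V\phi$, $v=\sU\phi$, and $L=-h^2\Delta$, so that $Lv=n^2v$.
Interior elliptic estimates give $\norm{(h\nabla)^jv}_{L^2(B_r)}\le Ch$ for $j\le2$.
For $t>0$, set
\[
p_t=\frac m{n^2+t},\qquad X_t=\frac{2h\nabla p_t}{n^2+t},\qquad v_t=p_tv+X_t\cdot h\nabla v.
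\]
The first-order terms cancel in $(L+t)v_t$, leaving
\[
(L+t)v_t=mv+g_t,\qquad g_t=-h^2(\Delta p_t)v+hX_t\cdot\nabla(n^2)\,v+[L,X_t]\cdot h\nabla v.
\]
The function $g_t$ is supported in $B_r$, and $\norm{g_t}_2\le Ch^3\delta(1+t)^{-1}$.

Put $c_\alpha=\pi^{-1}\sin\pi\alpha$.
Balakrishnan's formula $L^\alpha=c_\alpha\int_0^\infty t^{\alpha-1}(I-t(L+t)^{-1})\dd t$ applies to the bounded $C^2$ function $mv$ and gives
\[
L^\alpha(mv)=n^{\mu}mv-c_\alpha\Big(\int_0^\infty t^\alpha X_t\dd t\Big)\cdot h\nabla v+g,\qquad g=c_\alpha\int_0^\infty t^\alpha(L+t)^{-1}g_t\dd t.
\]
The middle term vanishes.
Indeed, the integrals $I_j=\int_0^\infty t^\alpha(n^2+t)^{-j}\dd t$ satisfy $I_3=(1-\alpha)I_2/(2n^2)$, so the choice of $m$ gives
\[
\int_0^\infty t^\alpha X_t\dd t=2h\big(I_2\nabla m-I_3\,m\nabla(n^2)\big)=0.
\]
Since $n^\mu=1-\delta V$, we obtain $(H_V-k^\mu)(mv)=k^\mu g$.

The operator $t(L+t)^{-1}$ is convolution with the probability density $\Theta=\tau^2e^{-\tau|x|}/(4\pi|x|)$, where $\tau=\sqrt t/h$.
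We have $\norm{|x|\Theta}_1=2/\tau$ and $\norm{|x|\Theta}_2=C\tau^{1/2}$.
Use Young's inequality with the first identity for $\tau\ge1$ and with the second for $\tau\le1$.
This gives $\norm{\jx t(L+t)^{-1}g_t}_2\le C\norm{g_t}_2$, and hence $\norm{\jx g}_2\le Ch^3\delta$.

It remains to check the radiation condition.
We have $mv-\cE\phi=G_0(k)f_1$ with a compactly supported $f_1$.
Therefore $mv-\cE\phi=\cR_0(k)f_2$, where
\[
\widehat f_2=\frac{|\xi|^\mu-k^\mu}{|\xi|^2-k^2}\,\widehat f_1\in H^1.
\]
By the equation just derived, $f_2=k^\mu g-Vmv$.
Subtracting the integral equation for $u$ gives $mv-u=k^\mu\cR_V(k)g$.
The lemma follows from \eqref{eq:lap}.
\end{proof}

\subsection{The spectral function}

Let $\gamma_{y,\theta}$ be the unit-speed geodesic of the metric $n^2\dd x^2$ that starts at $y$ in the direction $\theta\in\Sph$.
The next lemma is the leading term of Hadamard's parametrix.
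Its proof is in Appendix~\ref{app:hadamard}.

\begin{lemma}\label{lem:hadamard}
For $|y|\le2R$, the formula $x=\gamma_{y,\theta}(t)$, $t>0$, defines polar coordinates on $\R^3\setminus\{y\}$.
Write $t=\varrho(x,y)$ and define $a(x,y)>0$ by
\begin{equation}\label{eq:polar}
a^2\varrho^{-2}\dd x=n(y)n(x)^{-2}\dd t\dd\theta.
\end{equation}
Then $a$ extends continuously with $a(y,y)=n(y)$, and
\begin{equation}\label{eq:kernel}
\big|\nabla_{x,y}^j\big(a^2\varrho^{-2}-|x-y|^{-2}\big)\big|\le C\delta|x-y|^{-2-j},\qquad j=0,1,\quad x,y\in B_{2R}.
\end{equation}
Moreover, $e=a\varrho^{-1}\sin(k\varrho)+e_1$, where, for $y\in B_R$,
\begin{equation}\label{eq:e1}
\norm{e_1(\cdot,y)}_{L^2(B_R)}\le C\delta k^{-1},\qquad\norm{e_1(\cdot,y)}_{L^\infty(B_R)}\le C\delta k^{1/2}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:weyl}
For $x\in B_R$, both $\norm{v(x,\cdot)}_{L^2(\Sph)}$ and $\norm{u_V(x,\cdot)}_{L^2(\Sph)}$ equal $\sqrt{4\pi}+O(\delta)$.
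\end{lemma}

\begin{proof}
The claim for $v$ follows from \eqref{eq:spectral} and $e(x,x)=kn(x)+O(\delta k^{1/2})$.
Now let $\norm\phi_2=1$, $u=U_V\phi$, $v=\sU\phi$, and $\Psi=\psi(hD/8)$.
Then $\norm v_{L^\infty(B_R)}\le C$.
The symbol $(1-\psi(\xi/8))/(|\xi|^\mu-1)$ has negative order, so its kernel is integrable.
The equation for $u$ therefore gives $\norm{(I-\Psi)u}_\infty\le C\delta\norm u_{L^\infty(B_r)}$.
In the same way, $\norm{(I-\Psi)v}_\infty\le C\delta$.
Write
\[
u-v=\Psi(u-mv)+\Psi((m-1)v)+(I-\Psi)(u-v).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:reduction}, the first term is $O(k^{3/2}\delta k^{-2})$ on $B_R$.
Thus $\norm{u-v}_{L^\infty(B_R)}\le C\delta(1+\norm u_{L^\infty(B_r)})$, and absorption gives $\norm{u-v}_{L^\infty(B_R)}\le C\delta$.
Take the supremum over $\phi$.
\end{proof}

\section{Increasing stability for the inverse scattering problem}\label{sec:stability}

Let $(V_1,V_2)$ be admissible, and put $\omega=\norm W_{H^{-1/2}}$ and $\sigma=s+\frac12$.
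We take $K_0\ge k_0+2$ so large that every statement made for large $k$ holds for $k\ge K_0-1$.
Interpolation gives $\norm W_2\le C\omega^{s/\sigma}$.
By Young's inequality, for $N\ge1$ and $X\ge0$,
\begin{equation}\label{eq:absorb}
\omega\le C\big(X+N^{-1/2}\norm W_2\big)\quad\Longrightarrow\quad\omega\le C'\big(X+N^{-\sigma}\big).
\end{equation}
We shall obtain the left inequality with $N$ of order $K$, and again with $N$ of order $\cL(E)$.

\subsection{The real-frequency estimate}

\begin{proposition}\label{prop:form}
Let $\sU$ be associated with any $V\in\cV$.
For large $k$ and real $f\in L^2$ supported in $B_r$,
\[
\norm f_{H^{-1/2}}\le C\big(k\norm{\sU^Tf\sU}_{\HS}+k^{-1/2}\norm f_2\big).
\]
\end{proposition}

\begin{proof}
For real functions supported in $B_R$, define
\[
\mathcal Q(f,g)=\iint f(x)g(y)e(x,y)^2\dd x\dd y,\qquad\mathcal Q_0(f,g)=\iint\frac{f(x)g(y)}{|x-y|^2}\dd x\dd y.
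\]
By \eqref{eq:spectral}, $\mathcal Q(f,f)=(k/4\pi)^2\|\sU^Tf\sU\|_{\HS}^2\ge0$.
The form $\mathcal Q_0$ has the Fourier multiplier $2\pi^2|\xi|^{-1}$.
On functions supported in $B_R$, it follows that $\mathcal Q_0(f,f)\asymp\norm f_{H^{-1/2}}^2$.

Choose a real $\chi\in C_c^\infty(B_R)$ equal to one on $B_r$.
Put $f_0=\chi\psi(hD)f$, $f_1=f-f_0$, and $g=f+f_1$.
Then $\norm{f_1}_{H^{-1/2}}\le Ck^{-1/2}\norm f_2$.
The norms of $f_0$ and $g$ in $L^2$ and $H^{-1/2}$ are bounded by constant multiples of those of $f$.
Since $\mathcal Q(f_1,f_1)\ge0$,
\begin{equation}\label{eq:positivity}
\mathcal Q(f,f)\ge\mathcal Q(f_0,g),\qquad\mathcal Q_0(f_0,g)=\mathcal Q_0(f,f)-\mathcal Q_0(f_1,f_1).
\end{equation}
To compare the two forms on $(f_0,g)$, put $e_0=e-e_1$ and split
\[
e^2=\frac1{2|x-y|^2}+e_1(e+e_0)+\frac12\Big(\frac{a^2}{\varrho^2}-\frac1{|x-y|^2}\Big)-\frac{a^2\cos2k\varrho}{2\varrho^2}.
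\]

\medskip
\noindent\textit{The parametrix error.}
We have $|e_0|\le C|x-y|^{-1}$.
By \eqref{eq:e1} and the symmetry of $e$, the norms $\norm{(e+e_0)(x,\cdot)}_{L^2(B_R)}$ are uniformly bounded for $x\in B_R$.
Cauchy--Schwarz bounds the contribution of the second term by
\[
\Big(\iint g(y)^2e_1^2\Big)^{1/2}\Big(\iint f_0(x)^2(e+e_0)^2\Big)^{1/2}\le Ck^{-1}\norm f_2^2,
\]
where both integrals are over $B_R\times B_R$.

\medskip
\noindent\textit{The change of metric.}
Localize the third term smoothly to $B_{2R}\times B_{2R}$ and split it with the cutoff $\psi(k(x-y))$.
By \eqref{eq:kernel} and Schur's test, the part near the diagonal has norm at most $C\delta k^{-1}$ on $L^2$.
The other part and its transpose map $L^2$ to $H^1$ with norm at most $C\delta\log k$.
By duality and interpolation, that part maps $H^{-1/2}$ to $H^{1/2}$ with the same bound.
The third term thus contributes at most $C\delta\log k\,\norm f_{H^{-1/2}}^2+Ck^{-1}\norm f_2^2$.

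\medskip
\noindent\textit{The oscillating term.}
By \eqref{eq:polar} and $\gamma_{y,-\theta}(t)=\gamma_{y,\theta}(-t)$,
\[
\int f_0(x)\frac{a^2\cos2k\varrho}{\varrho^2}\dd x=\frac{n(y)}2\int_{\Sph}\int_\R e^{2ikt}(n^{-2}f_0)(\gamma_{y,\theta}(t))\dd t\dd\theta.
\]
Insert the Fourier representation of $\psi(hD)f$.
For $|\xi|\le k/2$, the phase $2kt+\xi\cdot\gamma_{y,\theta}(t)$ has derivative at least $k$, and its derivatives through order four are $O(k)$.
The amplitude $(n^{-2}\chi)\circ\gamma_{y,\theta}$ is bounded in $C^3$ and supported in a fixed interval.
Three integrations by parts bound the expression by
\[
Ck^{-3}\int_{|\xi|\le k/2}|\widehat f(\xi)|\dd\xi\le Ck^{-3/2}\norm f_2.
\]

Combining these bounds with \eqref{eq:positivity} gives
\[
\mathcal Q(f,f)\ge(c-C\delta\log k)\norm f_{H^{-1/2}}^2-Ck^{-1}\norm f_2^2.
\]
Since $\delta\log k\to0$, the proposition follows.
\end{proof}

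The next estimate accepts either the far field or the measured field as data.
Set
\[
\mathfrak d(k)=\min\big\{k\norm{\cF(k)}_{\HS},\ k^{\mu-1}\norm{w(k)}_Y\big\}.
\]

\begin{proposition}\label{prop:single}
If $k\ge K_0$ and $\norm W_\infty\le k^{-3/2}$, then $\omega\le C\big(\mathfrak d(k)+k^{-1/2}\norm W_2\big)$.
\end{proposition}

\begin{proof}
Let $\sU$ and $m$ be associated with $V_2$, and put $Z_j=U_j-m\sU$.
As operators into $L^2(B_r)$, both $Z_j$ have norm at most $Ck^{-3/2}$.
For $Z_2$ this is Lemma~\ref{lem:reduction}.
For $Z_1$ we also use $U_1-U_2=-\cR_1WU_2$, whose norm is at most $Ck^{-\mu}\norm W_\infty$ by \eqref{eq:lap} and Lemma~\ref{lem:S}.
Lemma~\ref{lem:weyl} gives
\begin{equation}\label{eq:HS}
\norm{WU_2}_{\HS}+\norm{mW\sU}_{\HS}\le C\norm W_2.
\end{equation}
By \eqref{eq:far}, $\cF-\sU^Tm^2W\sU=Z_1^TWU_2+\sU^TmWZ_2$.
This has Hilbert--Schmidt norm at most $Ck^{-3/2}\norm W_2$.
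Proposition~\ref{prop:form}, applied to $m^2W$, yields
\begin{equation}\label{eq:far-estimate}
\omega\le C\big(k\norm{\cF}_{\HS}+k^{-1/2}\norm W_2\big).
\end{equation}

We next pass from $\cF$ to $w$.
Fix $d$ and let $f=V_1u_1-V_2u_2=Wu_2+V_1w$.
Then $w=-\cR_0f$, and the kernel of $\cF$ is $\widehat f(-k\theta)$.
The low frequencies of $w$ satisfy
\[
\psi(hD)w=-\psi(hD)(|D|^\mu-k^\mu)^{-1}f,\qquad\norm{V_1\psi(hD)w}_{H^{-2}}\le C\delta\norm f_{H^{-2}}.
\]
For $g\in H^2$, one has $\norm{\jx(I-\psi(hD))(V_1g)}_2\le Ch^2\norm g_{H^2}$.
Duality, \eqref{eq:difference}, and \eqref{eq:lap} give
\[
\norm{V_1(I-\psi(hD))w}_{H^{-2}}\le Ch^2k^{1-\mu}\norm{Wu_2}_2.
\]
Absorbing the term with $\delta$, we obtain $\norm f_{H^{-2}}\le C\norm{Wu_2}_2$.
Hence \eqref{eq:J} bounds $J_kf$ by $Ck^{-2\mu}\norm{Wu_2}_2$ for $(r+R)/2\le|x|\le R$.

Apply \eqref{eq:monotone} to $\alpha^{-1}k^{2-\mu}G_0f=-w-J_kf$.
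We do this on $\Gamma$ when $\mathcal O=\Gamma$, and we average over $(r+R)/2<\rho<R$ when $\mathcal O=A$.
Integrating in $d$ and using \eqref{eq:HS}, we get
\[
k\norm\cF_{\HS}\le C\big(k^{\mu-1}\norm w_Y+k^{-1-\mu}\norm W_2\big).
\]
Together with \eqref{eq:far-estimate}, this proves the assertion.
\end{proof}

The condition on $\norm W_\infty$ is removed by letting the wavenumber depend on $\omega$.

\begin{corollary}\label{cor:window}
There is $\omega_0>0$ such that, if $\omega\le\omega_0$ and $Q\ge K_0$, then
\[
\omega\le C\Big(\sup_{K_0\le k\le Q}\mathfrak d(k)+Q^{-\sigma}\Big).
\]
\end{corollary}

\begin{proof}
Assume $\omega>0$.
Interpolation between $H^{-1/2}$ and $H^4$ gives $\norm W_\infty\le C\norm W_{H^{7/4}}\le C_1\omega^{1/2}$.
Put $k=\min\{Q,(C_1\omega^{1/2})^{-2/3}\}$.
If $\omega_0$ is small, then $k\ge K_0$.
Proposition~\ref{prop:single} and \eqref{eq:absorb} give
\[
\omega\le C\big(\mathfrak d(k)+Q^{-\sigma}+\omega^{\sigma/3}\big).
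\]
Since $\sigma>3$, the last term is absorbed after decreasing $\omega_0$.
\end{proof}

\subsection{Unique continuation from the annulus}

Fix $r<r_1<r_2<R$.
The following lemma is proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
Let $\lambda,M>0$.
Suppose that $\norm{\jx^{-1}w}_2\le M$ and $(-\Delta)^\alpha w=\lambda w$ in $A$, and put $\eta=\norm w_{L^2(A)}$.
There are $C>0$ and $\vartheta\in(0,1)$, independent of $w$, such that
\[
\big|\widehat{1_{B_r}w}(\xi)\big|\le C\eta^\vartheta e^{r_1|\xi|}\quad(\xi\in\R^3),\qquad\bigg|\int_{|y|>R}\frac{w(y)\dd y}{|x-y|^{3+\mu}}\bigg|\le C\eta^\vartheta\quad(|x|\le r_2).
\]
\end{lemma}

\begin{proposition}\label{prop:annulus}
If $\mathcal O=A$ and \eqref{eq:data} holds, then $\omega\le CE^{-\sigma}$.
\end{proposition}

\begin{proof}
We use only $k=K_0$.
Choose $\chi\in C_c^\infty(B_R)$ equal to one on $B_{r_2}$, and $\chi_0\in C_c^\infty(B_{r_1})$ equal to one on $B_r$.
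Fix $d$ and put $\eta_d=\norm{w(\cdot,d)}_{L^2(A)}$.
By \eqref{eq:difference}, Lemma~\ref{lem:direct}, and the uniform bound on $u_2$,
\[
\norm{\jx^{-1}w}_2+\norm{\chi w}_{H^\mu}\le C\norm W_2.
\]
Lemma~\ref{lem:moments} gives $|\widehat{\chi w}(\xi)|\le C\eta_d^\vartheta e^{R|\xi|}$.
Splitting at $|\xi|=N\ge1$ yields
\[
\norm{\chi w}_{H^{\mu-1/2}}\le C\big(e^{CN}\eta_d^\vartheta+N^{-1/2}\norm W_2\big).
\]
The second bound of that lemma, with the smallness of $w$ on $A$, shows that $\chi_0(-\Delta)^\alpha((1-\chi)w)$ is $O(\eta_d^\vartheta)$ in $L^\infty$.
Since $Wu_2=-\chi_0(H_{V_1}-k^\mu)w$, we conclude that
\begin{equation}\label{eq:Wu}
\norm{Wu_2(\cdot,d)}_{H^{-1/2}}\le C\big(e^{CN}\eta_d^\vartheta+N^{-1/2}\norm W_2\big).
\end{equation}

By Lemma~\ref{lem:weyl}, $\mathfrak n(x)=\int|u_2(x,d)|^2\dd d\ge1$ on $B_R$.
Hence the functions $\chi_0\overline{u_2(\cdot,d)}/\mathfrak n$ are bounded in $C^1$, and they are uniformly bounded multipliers on $H^{-1/2}$.
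Multiply $Wu_2$ by them and integrate in $d$ to recover $W$.
By \eqref{eq:Wu}, H\"older's inequality, and \eqref{eq:absorb},
\[
\omega\le C\big(e^{CN}\eps^\vartheta+N^{-\sigma}\big).
\]
Take $N=\max(1,cE)$ with a small $c$.
\end{proof}

\subsection{Analytic continuation of the spherical data}

In this subsection $\mathcal O=\Gamma$ and \eqref{eq:data} holds.
The measured field contains the nonlocal term $J_kf$, so \eqref{eq:monotone} does not give exponential smallness of $\cD$.
Time reversal does, as we show in Appendix~\ref{app:conversion}.

\begin{lemma}\label{lem:conversion}
There is an interval $I\subset[K_0,K_0+1]$ of length $c$ on which $\norm{\cD(k)}_{\HS}^2\le C\eps$.
The interval may depend on $V_1$, but $c$ and $C$ do not.
\end{lemma}

Put $\beta=\pi/\alpha$.
On the Riemann surface of the logarithm, consider the sector
\[
\Sigma=\{z=\rho e^{i\varphi}:\rho\ge K_0,\ 0\le\varphi\le\beta\}.
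\]
In its interior, $z^\mu$ lies in the resolvent set of $H_V$, because the spectrum is contained in $[-F,\infty)$ and $K_0$ is large.
There we set $T_V(z)=V-V(H_V-z^\mu)^{-1}V$ and
\[
\cF(z)=\cE(z)^T(T_1(z)-T_2(z))\cE(z),\qquad\cD(z)=-i\kappa(z)\cP\cF(z).
\]
By Lemma~\ref{lem:direct}(iii), these functions extend holomorphically across $\varphi=0$, where they agree with \eqref{eq:far}.
They also extend across $\varphi=\beta$, since
\begin{equation}\label{eq:conjugate}
T_V(\rho e^{i(\beta-\varphi)})=\overline{T_V(\rho e^{i\varphi})}.
\end{equation}
At distance at least $b/2$ from the two rays, the distance from $z^\mu$ to $[-F,\infty)$ is at least $c|z|^{\mu-1}$.
Near the rays we use Lemma~\ref{lem:direct}(iii).
Thus $\norm{T_V(z)}\le C|z|$, and
\begin{equation}\label{eq:growth}
\log\norm{\cD(z)}_{\HS}\le C|z|,\qquad z\in\Sigma.
\end{equation}

\begin{lemma}\label{lem:reflection}
If $k\ge K_0$ and $\cD(k)\ne0$, then $\big|\partial_y\log\norm{\cD(k+iy)}_{\HS}\big|\le C$ at $y=0$.
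\end{lemma}

\begin{proof}
By Lemma~\ref{lem:S}, the operators $Q_j=-iS_j^*S_j'$ are self-adjoint and have norm at most $C$.
They are Hilbert--Schmidt, because $S_j-I$ is holomorphic in that norm.
At $y=0$ we have $\partial_y\cD=i\cD'=-(S_1Q_1-S_2Q_2)$.
Unitarity gives
\begin{align*}
\partial_y\norm\cD_{\HS}^2&=-2\Re\tr\big((I-S_2^*S_1)Q_1+(I-S_1^*S_2)Q_2\big)\\
&=-\tr\big(\cD^*\cD\,(Q_1+Q_2)\big).
\end{align*}
The last expression has modulus at most $C\norm\cD_{\HS}^2$.
\end{proof}

\begin{proposition}\label{prop:continuation}
There are $c_1,E_0>0$ such that, for $E\ge E_0$ and $N=c_1\cL(E)$,
\[
\norm{\cD(z)}_{\HS}\le e^{-N}\qquad\text{if }K_0\le|z|\le N/2,\quad0\le\arg z\le\pi.
\]
\end{proposition}

\begin{proof}
The function $\cD$ is holomorphic and uniformly bounded on a fixed connected neighborhood of the union of $[K_0,K_0+1]$ and the arc $\Sigma\cap\{|z|=K_0\}$.
Lemma~\ref{lem:conversion} and the two-constants theorem give $\log\norm\cD_{\HS}\le-c_0E$ on this arc, for large $E$.

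Fix $B\ge1$ strictly larger than the constants in \eqref{eq:growth} and Lemma~\ref{lem:reflection}.
On $\Sigma_N=\Sigma\cap\{|z|\le N\}$, consider the subharmonic function
\[
p(z)=\log\norm{\cD(z)}_{\HS}+B|\Im z|-2BN.
\]
It satisfies $p\le0$ everywhere and $p\le-c_0E$ on the inner arc.
On the ray $\varphi=0$, its inward normal derivative is positive wherever $p$ is finite.

Suppose first that $1/\alpha\notin\mathbb N$.
With $\nu=\alpha/2$, put
\[
\mathfrak h(z)=\Big(\frac{K_0}\rho\Big)^\nu\Big(1-\Big(\frac\rho N\Big)^{2\nu}\Big)\cos\nu\varphi.
\]
This harmonic function is at most one, and it vanishes for $\rho=N$ and for $\varphi=\beta$.
Its normal derivative vanishes for $\varphi=0$.
Hence $p+c_0E\mathfrak h$ cannot attain a finite maximum on the open segment $\varphi=0$.
On the rest of the boundary it is nonpositive.
The maximum principle gives
\begin{equation}\label{eq:barrier}
\log\norm{\cD(z)}_{\HS}\le2BN-c_0E\,\mathfrak h(z),\qquad z\in\Sigma_N.
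\end{equation}
For $\rho\le N/2$ and $\varphi\le\pi$ we have $\mathfrak h\ge cN^{-\nu}$.
If $N=c_1E^{1/(1+\nu)}$ with a small $c_1$, the right side of \eqref{eq:barrier} is at most $-N$.

Now let $1/\alpha\in\mathbb N$, so that $\beta$ is a multiple of $\pi$.
Then $\cE(\rho e^{i(\beta-\varphi)})$ equals $\overline{\cE(\rho e^{i\varphi})}$, possibly followed on the right by $\cP$.
By \eqref{eq:conjugate}, $p$ is invariant under $\varphi\mapsto\beta-\varphi$.
Its inward derivative is therefore positive on both rays.
The same argument gives \eqref{eq:barrier} with $\mathfrak h=\log(N/\rho)/\log(N/K_0)$.
For $\rho\le N/2$ we have $\mathfrak h\ge c/\log N$, so $N=c_1E/\log(2+E)$ is allowed.
\end{proof}

\subsection{Choice of the frequency window}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $E$ is bounded by a fixed constant, then $\eps\ge c$ and the a priori bound gives $\omega\le C\eps$.
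We may therefore assume that $E$ is large.
We claim that then
\begin{equation}\label{eq:log}
\omega\le\omega_0\qquad\text{and}\qquad\omega\le C\cL(E)^{-\sigma}.
\end{equation}
For $\mathcal O=A$, both statements follow from Proposition~\ref{prop:annulus}.

For $\mathcal O=\Gamma$, we evaluate $\cF$ at $z=qe^{i\pi}$, with $q$ large.
At this point the incident waves are bounded, while the resolvents $(H_{V_j}-z^\mu)^{-1}$ have norm at most $Cq^{-\mu}$.
As an operator into $L^2(B_r)$, $\cE(z)$ has norm at most $Cq^{-1}$ and bounded Hilbert--Schmidt norm.
Thus $\cF(z)=\cE(z)^TW\cE(z)+O_{\HS}(q^{-1-\mu})$.
The map $(\theta,d)\mapsto\theta+d$ carries surface measure to the density $2\pi/|\xi|$ on $B_2$, so
\[
\norm{\cE(z)^TW\cE(z)}_{\HS}^2=\frac{2\pi}{q^2}\int_{|\xi|<2q}\frac{|\widehat W(\xi)|^2}{|\xi|}\dd\xi.
\]
It follows that $\omega\le C\big(q\norm{\cF(z)}_{\HS}+q^{-\mu}+q^{-1/2}\big)$.
Fix $q$ so that the last two terms contribute at most $\omega_0/2$.
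For large $E$, Proposition~\ref{prop:continuation} then gives $\omega\le\omega_0$.
It also gives $\mathfrak d(k)\le Ce^{-N}$ on $[K_0,N/2]$.
Corollary~\ref{cor:window} with $Q=N/2$ completes the proof of \eqref{eq:log}.

Finally, $\mathfrak d(k)\le\eps$ on $[K_0,K]$.
Corollary~\ref{cor:window} with $Q=K$ gives $\omega\le C(\eps+K^{-\sigma})$.
Together with \eqref{eq:log},
\[
\omega\le C\big(\eps+\min\{K^{-\sigma},\cL(E)^{-\sigma}\}\big)\le C\big(\eps+(K+\cL(E))^{-\sigma}\big).
\]
This is \eqref{eq:main}.
The $L^2$ estimate follows from $\norm W_2\le C\omega^{s/\sigma}$.
\end{proof}

\section{Optimality of the estimate}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
It suffices to give one pair for each of the two terms.
Fix a nonzero real $\chi\in C_c^\infty(B_{r/2})$ that is invariant under rotations about the $x_3$-axis and vanishes near that axis.

\medskip
\noindent\textit{The Lipschitz term.}
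Take $V_1=c_0\eps\chi$ and $V_2=0$.
Then $w=-\cR_0(V_1u_1)$, and Lemma~\ref{lem:weyl} gives $\norm{V_1u_1}_{L^2(B_r\times\Sph)}\le Cc_0\eps$.
The operator $\cR_0(k)$ maps $L^2(B_r)$ to $L^2(\mathcal O)$ with norm at most $Ck^{1-\mu}$.
For the annulus this is \eqref{eq:lap}.
For the sphere it follows from \eqref{eq:J}, \eqref{eq:monotone}, and \eqref{eq:local-lap} with $n=1$.
Hence \eqref{eq:data} holds for a small $c_0$, while $\norm W_{H^{-1/2}}=c\eps$.

\medskip
\noindent\textit{The remainder.}
Let $\phi$ be the azimuthal angle and $N$ a positive integer.
Put
\[
V_1=-V_2=c_0N^{-s}\chi\cos N\phi.
\]
For a small $c_0$, this pair is admissible for every $N$.
The inequality $\norm W_2^2\le\norm W_{H^{-1/2}}\norm W_{H^{1/2}}$ gives $\norm W_{H^{-1/2}}\ge cN^{-\sigma}$.

Let $O_t$ be the rotation through the angle $t$ about the axis.
For $x\in\overline A$, $d\in\Sph$, and $k\in[K_0,K]$, set
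\[
g(t)=u_1^s(O_tx,O_td,k)=-\big(\cR_0T_1e^{ik\,(\cdot)\cdot O_td}\big)(O_tx).
\]
This is the scattered field of $V_1\circ O_t$ at $(x,d)$.
Hence $g$ has period $2\pi/N$, with $g(0)=u_1^s(x,d,k)$ and $g(\pi/N)=u_2^s(x,d,k)$.

For $|y|\le r/2$ and $|\Im t|\le c$, the bilinear square $(O_tx-y)\cdot(O_tx-y)$ stays in a compact subset of the right half-plane.
By Lemma~\ref{lem:direct}(i), \eqref{eq:lap}, and \eqref{eq:J}, $g$ extends holomorphically to this strip with $|g|\le e^{Ck}$.
Its $j$th Fourier coefficient is therefore at most $e^{Ck-c|j|}$, and it vanishes unless $N$ divides $j$.
Thus $|g(0)-g(\pi/N)|\le Ce^{CK-cN}$.
Condition \eqref{eq:data} holds for $N=\lceil C_1(K+E)\rceil$ with a large $C_1$, and then $\norm W_{H^{-1/2}}\ge c(K+E)^{-\sigma}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For annular measurements, the optimal modulus of continuity is $\eps+(K+|\log\eps|)^{-s-1/2}$, whatever the fractional order.
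For spherical measurements, the Lipschitz term and the power of $K$ are optimal as well.

Two questions remain.
We have not decided whether $\cL(E)=E$ is possible on the sphere, and we make no claim that the exponent $2/(2+\alpha)$ is sharp.
It comes from the ray $\arg z=\pi/\alpha$, on which we have a reflection inequality only when $1/\alpha\in\mathbb N$.
We also do not know the least regularity of the individual potentials under which the estimate persists.

\appendix
\section{Proofs of the technical lemmas}

\subsection{Proof of Lemma~\ref{lem:hadamard}}\label{app:hadamard}

\begin{proof}
Define $\Psi_y(t\theta)=\gamma_{y,\theta}(t)$; this is the exponential map at $y$ applied to $t\theta/n(y)$.
The coefficients of the geodesic equation are $O(\delta)$ in $C^3$.
Hence $\Psi_y(\zeta)-y-\zeta$ is $O(\delta)$ in $C^3$ on bounded sets, jointly in $(y,\zeta)$.
After a fixed time $t_0$, each geodesic has left $B_r$ and is straight:
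\[
\Psi_y(t\theta)=\gamma_{y,\theta}(t_0)+(t-t_0)\dot\gamma_{y,\theta}(t_0),\qquad t\ge t_0.
\]
Therefore $|\nabla_\zeta^j(\Psi_y(\zeta)-y-\zeta)|\le C\delta\langle\zeta\rangle^{1-j}$ for $j\le3$, and $\Psi_y$ is a $C^3$ diffeomorphism of $\R^3$.
With $\zeta=\Psi_y^{-1}(x)$, we have
\[
\varrho=|\zeta|,\qquad a^2=\frac{n(y)}{n(x)^2\det\Psi_y'(\zeta)}.
\]
Since $\Psi_y'(0)=I/n(y)$, this gives $a(y,y)=n(y)$.
On bounded sets, $a-1$ and $\zeta-(x-y)$ are $O(\delta)$ in $C^1_{x,y}$, and the latter vanishes on the diagonal.
This proves \eqref{eq:kernel}.
We also obtain $|\Delta_xa|\le C\delta\jx^{-2}$ on $\R^3$.

By Gauss's lemma, $|\nabla\varrho|=n$ and $\nabla\varrho=n^2\partial_t$.
Thus \eqref{eq:polar} says that $a^2\varrho^{-2}\nabla\varrho$ is divergence free away from $y$.
Equivalently,
\[
2\nabla a\cdot\nabla\varrho+a\Delta\varrho=2n^2a/\varrho.
\]
Put $\Phi_z=ae^{iz\varrho}/(4\pi\varrho)$, whose leading singularity at $y$ is $(4\pi|x-y|)^{-1}$.
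The last identity gives
\[
(-\Delta-z^2n^2)\Phi_z=\boldsymbol\delta_y-q_z,\qquad q_z=(\Delta a)\frac{e^{iz\varrho}}{4\pi\varrho},
\]
where $\boldsymbol\delta_y$ is the Dirac mass and $\norm{\jx q_z}_2\le C\delta$ for $\Im z\ge0$.
For $\Im z>0$, the function $\Phi_z$ decays exponentially, so
\[
\Phi_z=G_0(z)\big(\boldsymbol\delta_y-q_z+z^2(n^2-1)\Phi_z\big).
\]
Let $z\to k$, using dominated convergence and the free limiting absorption principle.
This shows that $\Phi_k$ is outgoing, and hence $G_n(\cdot,y)=\Phi_k+G_nq_k$.

Thus $e_1=4\pi\Im G_nq_k$, and \eqref{eq:local-lap} gives the first bound in \eqref{eq:e1}.
For the second, rescale balls of radius $h$ to unit size and use the embedding $H^2\subset L^\infty$:
\[
\norm{G_nq_k}_{L^\infty(B_R)}\le Ck^{3/2}\big(\norm{G_nq_k}_{L^2(B_{2R})}+k^{-2}\norm{q_k}_2\big)\le C\delta k^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

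\begin{proof}
Put $\nu=(3+\mu)/2$ and
\[
I_0(x)=\int_{B_r}\frac{w(y)\dd y}{|x-y|^{2\nu}},\qquad I_\infty(x)=\int_{|y|>R}\frac{w(y)\dd y}{|x-y|^{2\nu}}.
\]
In $A$, a fixed nonzero multiple of $I_0+I_\infty$ equals $\lambda1_Aw-(-\Delta)^\alpha(1_Aw)$, whose $H^{-2}$ norm is at most $C\eta$.
All derivatives of $I_0+I_\infty$ are bounded on compact subsets of $A$.
Interpolating between $H^{-2}$ and $H^6$, we get $|I_0+I_\infty|\le C\eta^{1/2}$ for $r_1\le|x|\le r_2$.

Fix $\theta\in\Sph$.
The polynomial $t^2-2t\theta\cdot y+|y|^2$ has both roots on the circle $|t|=|y|$.
Hence $I_\infty(t\theta)$ extends holomorphically to $|t|<R$.
Likewise, for $|t|>r$,
\[
I_0(t\theta)=t^{-3-\mu}\sum_{j\ge0}M_j(\theta)t^{-j},\qquad M_j(\theta)=\int_{B_r}w(y)|y|^jC_j^\nu\Big(\theta\cdot\frac y{|y|}\Big)\dd y,
\]
where $C_j^\nu$ are the Gegenbauer polynomials.
The sum $\Xi(t)=I_0(t\theta)+I_\infty(t\theta)$ is holomorphic on the universal cover of $r<|t|<R$.
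It is locally bounded there, uniformly in $w$ and $\theta$.
The two-constants theorem gives
\[
|\Xi(t)|\le C\eta^\vartheta,\qquad r_1\le|t|\le r_2,\quad|\arg t|\le2\pi.
\]

If $\mu\ne1$, then $\Xi(te^{2\pi i})-\Xi(t)=(e^{-2\pi i\mu}-1)I_0(t\theta)$ with a nonzero factor.
If $\mu=1$, then $\Xi$ is single valued and the $M_j$ are its Laurent coefficients of negative order.
In both cases, Cauchy's estimates give
\begin{equation}\label{eq:moments}
|M_j(\theta)|\le C\eta^\vartheta r_1^j.
\end{equation}
So $I_0$, and with it $I_\infty$, is $O(\eta^\vartheta)$ on the circle $|t|=r_2$.
The maximum principle for $I_\infty$ proves the second assertion.

For the first, use the connection formula \cite[18.18.16]{DLMF} with the Legendre polynomials $P_\ell$:
\[
C_j^\nu=\sum_{0\le i\le j/2}\frac{(\nu)_{j-i}}{(3/2)_{j-i}}\,\frac{(\nu-1/2)_i}{i!}\,(2\ell+1)P_\ell,\qquad\ell=j-2i.
\]
Both quotients are at least one, because $\nu>3/2$.
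By the Funk--Hecke formula, the operator with kernel $C_j^\nu(\theta\cdot\theta')$ has eigenvalues at least $4\pi$ on the spherical harmonics of degrees $j,j-2,\ldots$
These harmonics span the restrictions to $\Sph$ of the homogeneous polynomials $p$ of degree $j$.
For such $p$ it follows that
\[
\bigg|\int_{B_r}wp\dd y\bigg|\le\frac1{4\pi}\norm{M_j}_{L^2(\Sph)}\norm p_{L^2(\Sph)}\le C\eta^\vartheta r_1^j\sup_{\Sph}|p|.
\]
Take $p(y)=(-i\xi\cdot y)^j/j!$ and sum over $j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:conversion}}\label{app:conversion}

\begin{proof}
Let $\Pi$ denote restriction to $\Gamma$.
The identity $U_jS_j^*=\overline{U_j}\cP$ gives
\[
\Pi U_1\cD^*=\Pi\,\overline{(U_1-U_2)}\,\cP-\Pi(U_1-U_2)S_2^*.
\]
Thus $\norm{\Pi U_1\cD^*}_{\HS}\le2\norm w_Y\le C\eps$ on $[K_0,K_0+1]$.
We have to remove the factor $\Pi U_1$.

Let $\mathcal Z$ be the discrete set of $k>0$ for which $k^2$ is a Dirichlet eigenvalue of $-\Delta$ in $B_R$.
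On the connected set $\Lambda=\{\Re z>k_0,\ \Im z>-b\}\setminus\mathcal Z$, let $\mathsf P_z:L^2(\Gamma)\to L^2(B_r)$ be the Poisson operator of $\Delta+z^2$.
Then
\[
\Pi U_V=(I-\mathcal K_V)\Pi\cE,\qquad\mathcal K_V(z)=\Pi\cR_0(z)T_V(z)\mathsf P_z,
\]
and $\mathcal K_V$ is a holomorphic family of compact operators on $\Lambda$.

Consider $z=te^{i\pi/4}$ with $t\to\infty$.
If $(\Delta+z^2)p=0$, then $|p|^2$ is subharmonic, so $\norm{\mathsf P_z}\le C$.
We also have $\norm{T_V(z)}\le C$.
By Lemma~\ref{lem:direct}(i) and \eqref{eq:J}, the norm of $\Pi\cR_0(z)$ on $L^2(B_r)$ tends to zero.
Hence $\norm{\mathcal K_V(z_0)}\le1/2$ at some fixed $z_0\in\Lambda$, for all $V\in\cV$.

We claim that there is $c>0$ with the following property.
For each $V\in\cV$, some interval $I\subset[K_0,K_0+1]$ has length $c$, has distance at least $c$ from $\mathcal Z$, and satisfies $\norm{(I-\mathcal K_V)^{-1}}\le1/c$ at all its points.
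Otherwise, choose potentials for which this fails with $c=1/j$, $j=1,2,\ldots$
A subsequence converges uniformly.
By \eqref{eq:difference}, the corresponding families $\mathcal K_V$ converge locally uniformly on $\Lambda$.
Their limit $\mathcal K$ is holomorphic and compact, and $\norm{\mathcal K(z_0)}\le1/2$.
By the analytic Fredholm theorem, $I-\mathcal K$ is invertible on a closed subinterval of $[K_0,K_0+1]\setminus\mathcal Z$.
The late terms of the subsequence then have uniformly bounded inverses there, a contradiction.

On the interval obtained for $V_1$, we thus have $\norm{\Pi\cE\cD^*}_{\HS}\le C\eps$.
Let $\pi_\ell$ be the projection onto spherical harmonics of degree $\ell$, and put $d_\ell=\norm{\pi_\ell\cD^*}_{\HS}$.
The operator $\Pi\cE$ acts on these harmonics by the factor $4\pi i^\ell j_\ell(kR)$.
The quotient $(2\ell+1)!!\,j_\ell(t)/t^\ell$ has modulus at most one for real $t$, and it tends to one locally uniformly as $\ell\to\infty$.
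Since $k$ stays away from $\mathcal Z$, we have $|j_\ell(kR)|\ge c(kR)^\ell/(2\ell+1)!!$ for all $\ell$.
On the other hand, $\cD^*=i\kappa\cE^*(T_1-T_2)^*\cE$, where $T_1-T_2$ is bounded and supported in $B_r$.
These two facts give
\[
d_\ell\le C\eps\,\frac{(2\ell+1)!!}{(kR)^\ell},\qquad d_\ell\le C\,\frac{(kr)^\ell}{(2\ell+1)!!}.
\]
Multiplying them yields $d_\ell^2\le C\eps(r/R)^\ell$.
Summation over $\ell$ proves the lemma.
\end{proof}

\end{document}
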